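\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,tikz}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\newcommand{\ep}{\epsilon}
\newcommand{\zb}{\bar{z}}
\newcommand{\tb}{\bar{\theta}}
\newcommand{\dd}{{\rm d}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Li}{Li}

\title{Evaluating conformal fishnet integrals in $D$ dimensions\\
by differential-difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We evaluate the conformal four-point fishnet integral with $N$ rows and $M$ columns for all
$N$ and $M$, in every integer dimension $D\geq 3$, with propagator powers depending on
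$2(N+M)$ parameters. The four-loop integral of Eden and Smirnov is the case $N=M=2$, $D=4$
with unit powers. We derive two systems of differential-difference equations, show that
they fix the integral once its short-distance limit is known, and solve them by an explicit
hypergeometric series. In even dimensions the series sums to a polynomial of degree $N$ in
the derivatives of a single ladder function. This extends the Basso--Dixon formula to all
even $D$ and gives classical polylogarithms for uniform integer powers. As an example, we
write out the four-loop window integral in six dimensions.
\end{abstract}

\section{Introduction}

Perturbative correlation functions in ${\cal N}=4$ super Yang--Mills theory and in its
fishnet limit \cite{GK} are built from conformal four-point integrals. Eden and Smirnov
\cite{ES} evaluated one of the four-loop integrals of the stress-tensor correlator, the
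window of Fig.~\ref{fig1}, by solving differential equations for 213 master integrals.
In four dimensions much more is known by now. The remaining integrals of the planar
four-loop correlator have been determined with the help of a bootstrap \cite{HJ}. Basso and
Dixon \cite{BD} placed the window in the family of rectangular fishnets and conjectured that
every member is a determinant of ladder integrals \cite{UD}. Their formula was derived in
\cite{DO,BDKKZ} by separation of variables, and a similar determinant holds in two
dimensions \cite{DKO}.

A fishnet is conformal in any dimension $D$ if the powers of the horizontal and vertical
propagators add up to $D/2$. It is then a correlator of the $D$-dimensional fishnet theory
\cite{KO}. For $D\neq 2,4$ the ladders, which have a single row, are well understood
\cite{Isaev,LS,DIS}, and many individual graphs can be computed in even dimensions as
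graphical functions \cite{BS}. The work closest to ours is that of Derkachov, Ferrando and
Olivucci \cite{DFO}. They constructed eigenvectors of the graph-building operator for any
$D$ and, taking them to be complete, wrote the fishnet as a spectral sum. That sum contains
the eigenvectors at coincident points, which are multiloop integrals themselves and were
worked out for at most two rows. To our knowledge, the general fishnet has not been
evaluated in any dimension $D\geq3$ other than four.

Here we evaluate it for all sizes and all integer $D\geq3$. The result is the series
(\ref{result}). For even $D$ it takes the finite form (\ref{even}), which replaces the
Basso--Dixon determinant. The derivation uses no eigenvectors and no completeness relation.

As in \cite{ES}, we embed the given integral in a family that is closed under
differentiation. We keep the family conformal, however, by varying the propagator powers
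along the diagonals of the lattice, as in Zamolodchikov's construction \cite{Zam,loom}.
The equations can then be written down at all loop orders at once. We obtain them from a
product of conformal Lax matrices acting on the external legs. This idea comes from
\cite{CDI,CKLMZ}, and related Ward identities for four-point fishnets were studied in
\cite{CLM}.

Section~2 defines the family and derives the equations. Section~3 fixes the boundary
conditions and Section~4 gives the solution. Even dimensions are treated in Section~5, and
open questions are collected in the conclusions.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.9,lab/.style={midway,fill=white,inner sep=1pt,font=\scriptsize}]
\coordinate (A) at (-1,1);  \coordinate (B) at (1,1);
\coordinate (C) at (-1,-1); \coordinate (E) at (1,-1);
\coordinate (X1) at (-3,0); \coordinate (X2) at (0,2.6);
\coordinate (X3) at (3,0);  \coordinate (X4) at (0,-2.6);
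\draw (X1)--(A) node[lab]{1,2}; \draw (A)--(B) node[lab]{2,3}; \draw (B)--(X3) node[lab]{3,4};
\draw (X1)--(C) node[lab]{2,1}; \draw (C)--(E) node[lab]{3,2}; \draw (E)--(X3) node[lab]{4,3};
\draw (X2)--(A) node[lab]{1,3}; \draw (A)--(C) node[lab]{2,2}; \draw (C)--(X4) node[lab]{3,1};
\draw (X2)--(B) node[lab]{2,4}; \draw (B)--(E) node[lab]{3,3}; \draw (E)--(X4) node[lab]{4,2};
\foreach \v in {A,B,C,E} \fill (\v) circle (2.5pt);
\node[left] at (X1) {$x_1$};  \node[above] at (X2) {$x_2$};
\node[right] at (X3) {$x_3$}; \node[below] at (X4) {$x_4$};
\end{tikzpicture}
\caption{The window, $N=M=2$. A line labelled $p,q$ has the power $h-a_p-b_q$ if it belongs
to a row and $a_p+b_q$ if it belongs to a column, with $h=D/2$.}
\label{fig1}
\end{figure}

\section{Fishnet integrals and differential-difference equations}

We work in Euclidean space of integer dimension $D\geq3$ and write
\begin{equation}
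h=\frac D2\,,\qquad \lambda=h-1\,,\qquad \ep=2-h\,,\qquad K=N+M\,,\qquad
\gamma(s)=\frac{\Gamma(s)}{\Gamma(h-s)}\,.
\end{equation}
Note that $\gamma(s)\gamma(h-s)=1$ and $\gamma(s+1)=s(\lambda-s)\gamma(s)$. The operator
$T_c$ shifts a variable $c$ by one, and $|a|$ is the sum of the entries of a list $a$.
Our family depends on $a_1,\ldots,a_K$ and $b_1,\ldots,b_K$:
\begin{align}
F_{N,M}=\int\prod_{i=1}^N\prod_{j=1}^M\frac{\dd^Dw_{ij}}{\pi^h}\;
&\prod_{i=1}^N\prod_{j=0}^M\big[(w_{ij}-w_{i,j+1})^2\big]^{a_{i+j}+b_{N+1+j-i}-h}
\nonumber\\
\times&\prod_{i=0}^N\prod_{j=1}^M\big[(w_{ij}-w_{i+1,j})^2\big]^{-a_{i+j}-b_{N+j-i}}\,,
\label{family}
\end{align}
where $w_{i0}=x_1$, $w_{0j}=x_2$, $w_{i,M+1}=x_3$ and $w_{N+1,j}=x_4$. The powers add up to
$D$ at every vertex. We can therefore send $x_4$ to infinity, dropping its lines, and set
$x_1=x$, $x_2=0$, $x_3^2=1$. The conformal variables are
\begin{equation}
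u=r^2=x^2=z\zb\,,\qquad v=(x-x_3)^2=(1-z)(1-\zb)\,,\qquad
\vartheta=z\partial_z+\zb\partial_{\zb}\,.
\end{equation}
The \emph{uniform} fishnet has $a_p=\sigma$ and $b_q=0$ with $0<\sigma<h$. The integral of
\cite{ES} is the uniform window with $D=4$, $\sigma=1$; the variable $z$ used there is our
$z/(z-1)$.

The uniform integral converges absolutely. Indeed, if a set $S$ of vertices meets $n_1$ rows
and $n_2$ columns, the lines leaving it have total power
$c\geq 2n_1(h-\sigma)+2n_2\sigma$. When $S$ has at least two vertices and shrinks to a
generic point, the degree of convergence is $c-D>0$. When it shrinks to $x_1$ or $x_3$ the
degree is at least $c-2n_1(h-\sigma)\geq2\sigma$, and for $x_2$ or $x_4$ it is at least
$2(h-\sigma)$. We derive all identities near such a point and extend them meromorphically
in $a$ and $b$.

It is convenient to normalize the integral as
\begin{equation}
\Phi=\cN\,u^{-b_1-\cdots-b_N}F_{N,M}\,,\qquad
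\cN=\prod_{(p,q)\in{\cal H}}\gamma(h-a_p-b_q)\,.
\label{Phi}
\end{equation}
Here ${\cal H}\subset\{1,\ldots,K\}^2$ consists of the labels of the horizontal lines and of
all pairs with $p+q\leq N$ or $p+q\geq N+2M+2$. In the uniform case
$\Phi=\gamma(h-\sigma)^{NK}F_{N,M}$.

We first show that \emph{$\Phi$ is symmetric in the $a_p$ and in the $b_q$}. Consider one
vertex with left, upper, right and lower neighbours $y_1,\ldots,y_4$. Its lines have the
powers $h-a-b$, $a+b'$, $h-a'-b'$ and $a'+b$, where $(a,a')=(a_p,a_{p+1})$ and
$(b,b')=(b_q,b_{q+1})$. Let $\cB$ be the integral over this vertex multiplied by
$\gamma(h-a-b)\gamma(h-a'-b')$. Symanzik's star formula \cite{Sym} gives
\begin{equation}
\cB=\frac{1}{\Gamma(a+b)\Gamma(a+b')\Gamma(a'+b)\Gamma(a'+b')}
\int\frac{\dd s\,\dd t}{(2\pi i)^2}\prod_{i<j}
\frac{\Gamma(\delta_{ij})}{(y_{ij}^2)^{\delta_{ij}}}
\end{equation}
with $\delta_{14}=s-a$, $\delta_{23}=s-a'$, $\delta_{12}=t-b$, $\delta_{34}=t-b'$,
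$\delta_{13}=h-s-t$ and $\delta_{24}=a+a'+b+b'-s-t$. Hence
\begin{equation}
\cB=\Big(\frac{y_{14}^2}{y_{23}^2}\Big)^{a-a'}\cB\big|_{a\leftrightarrow a'}
=\Big(\frac{y_{12}^2}{y_{34}^2}\Big)^{b-b'}\cB\big|_{b\leftrightarrow b'}\,.
\label{box}
\end{equation}

Apply the first relation to all vertices with $i+j=p+1$, no two of which are adjacent. The
prefactors cancel between consecutive vertices, and one factor remains at each end of the
diagonal. For $p<N$, the factor at the lower end multiplies the line from $x$ to $w_{p+1,1}$
and changes its parameter from $a_{p+1}$ to $a_p$. For $p\geq N$ it involves $x_4$ and drops
out. The factor at the upper end exchanges the parameter of a line to $x_2$ if $p<M$, or of
a line to $x_3$ if $p>M$, and equals one if $p=M$. The factors of $\cN$ with first index $p$
or $p+1$ that were not absorbed into the $\cB$'s are those with $q\leq N-p$ or
$q\geq N+2M+1-p$, and their product is symmetric. This proves the symmetry under
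$a_p\leftrightarrow a_{p+1}$. For $b_q\leftrightarrow b_{q+1}$ we use the second relation on
the diagonal $j-i=q-N$. The only new feature is a factor $u^{b_N-b_{N+1}}$ for $q=N$, which
is compensated by the power of $u$ in (\ref{Phi}).

To obtain equations we use block matrices of size $1+D+1$. For a function $f(x)$ let
\begin{equation}
\sm[f]=\begin{pmatrix} f&\frac12\nabla f^T&\frac14\Box f\\ 0&f&\nabla f\\ 0&0&f\end{pmatrix},
\qquad
\begin{aligned}
U_s&={\rm diag}\big(s(s+\lambda),\,s,\,1\big)\,,\\
V_t&={\rm diag}\big(1,\,t,\,t(t-\lambda)\big)\,.
\end{aligned}
\end{equation}
The Leibniz rule says that $\sm[fg]=\sm[f]\,\sm[g]$. For a propagator, with $y=w-x$, we have
\begin{equation}
\sm_\delta\equiv\sm\big[(y^2)^\delta\big]=(y^2)^{\delta-1}
\begin{pmatrix} y^2&-\delta\,y^T&\delta(\delta+\lambda)\\ 0&y^2&-2\delta\,y\\ 0&0&y^2\end{pmatrix},
\end{equation}
and matrix multiplication gives
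\begin{align}
\sm_{s'-s}\,U_sV_t\,\sm_{t-s'-\lambda}\,U_{s'}&=U_{s'}V_t\,\sm_{t-s-\lambda}\,U_s\,,
\label{L1}\\
V_{t'}\,\sm_{t'-s-\lambda}\,U_sV_t\,\sm_{t-t'}&=V_t\,\sm_{t-s-\lambda}\,U_sV_{t'}\,,
\label{L2}\\
(y^2,y^T,1)\,V_t\,\sm_{t-t'}&=(y^2)^{t-t'}\,(y^2,y^T,1)\,V_{t'}\,.
\label{L3}
\end{align}
For instance, with $\delta_1=s'-s$, $\delta_2=t-s'-\lambda$ and $\delta=\delta_1+\delta_2$,
the corner entry of (\ref{L1}) reads
\[
s(s+\lambda)\delta_2(\delta_2+\lambda)+2st\,\delta_1\delta_2
+t(t-\lambda)\delta_1(\delta_1+\lambda)=s'(s'+\lambda)\,\delta(\delta+\lambda)\,.
\]
Both sides are quadratic in $s'$ and agree at $s'=s,0,-\lambda$.

Let $f_1,\ldots,f_N$ be the propagators attached to $x$, from top to bottom. We define a
polynomial $P(\zeta)$ by making in $\Phi$ the replacement
\begin{equation}
f_1\cdots f_N\;\to\;(x^2,-x^T,1)\,L_1\cdots L_N\,(0,0,1)^T\,,\qquad
L_i=V_{t_i}\,\sm[f_i]\,U_{s_i}\,,
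\label{insertion}
\end{equation}
where $s_i=\zeta-a_i$ and $t_i=\zeta+b_{N+1-i}-1$. The exponent of $f_i$ is
$t_i-s_i-\lambda$. Each term contains at most two derivatives, so the integral converges
near a uniform point with $1<\sigma<h$.

The polynomial $P$ is also symmetric in the $a_p$ and in the $b_q$. In the argument above,
only the end factors that depend on $x$ need a new treatment. For $p<N$ the end factor
multiplies $\sm[\cB]$ in $L_p$ by $\sm_{s_{p+1}-s_p}$ with $w=w_{p+1,1}$, and (\ref{L1})
performs the exchange $a_p\leftrightarrow a_{p+1}$ in $L_pL_{p+1}$. For $p=N$ it suffices
that $U_s(0,0,1)^T$ does not depend on $s$. In the same way, the exchange
$b_q\leftrightarrow b_{q+1}$ follows from (\ref{L2}) for $q<N$ and from (\ref{L3}) with
$w=0$ for $q=N$.

We can now read off special values of $P$. At $\zeta=a_1$ we have
$U_{s_1}={\rm diag}(0,0,1)$, and at $\zeta=1-b_1$ we have $V_{t_N}={\rm diag}(1,0,0)$. Since
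all matrices are triangular, (\ref{insertion}) multiplies the integrand by
\[
\frac{w_{11}^2}{(x-w_{11})^2}\prod_{i}t_i(t_i-\lambda)
\qquad\mbox{and}\qquad
\frac{x^2}{(x-w_{N1})^2}\prod_is_i(s_i+\lambda)\,,
\]
respectively. Up to the sign $(-1)^N$, these are exactly the effects of $a_1\to a_1-1$ and
$b_1\to b_1-1$ on (\ref{Phi}). By symmetry the same holds for every $a_p$ and $b_q$.
Furthermore, up to terms of order $\zeta^{2N-2}$ the right-hand side of (\ref{insertion})
is $[\prod_it_i(t_i-\lambda)-\zeta^{2N-1}x\cdot\nabla]f_1\cdots f_N$. We arrive at our first
system:
\begin{equation}
\begin{gathered}
P(\zeta)=\zeta^{2N}\Phi-\zeta^{2N-1}\big[\vartheta+N(h+1)\big]\Phi+O(\zeta^{2N-2})\,,\\
P(a_p)=(-1)^NT_{a_p}^{-1}\Phi\,,\qquad P(1-b_q)=(-1)^NT_{b_q}^{-1}\Phi\,.
\end{gathered}
\label{sysP}
\end{equation}
The lower coefficients of $P$ can be eliminated by Lagrange interpolation. Any $2N$ of the
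values then express $\vartheta\Phi$ through $\Phi$ and its shifts, with coefficients
rational in $a$ and $b$.

The second system comes from transposing the graph. This gives an $M\times N$ fishnet with
$\tilde a_p=h-a_p$ and $\tilde b_q=-b_{K+1-q}$. The required exchange
$x_1\leftrightarrow x_2$, $x_3\leftrightarrow x_4$ is a conformal map, acting as
$w\to(w-z)/(w-1)$ in the plane of the external points. It produces the factor
$v^{(d_1-d_2+d_3-d_4)/2}$, where $d_i$ is the total power at $x_i$. The set ${\cal H}$ of
the transposed graph is, in the original labels, the complement of ${\cal H}$. Therefore
\begin{equation}
\tilde\Phi=u^{|b|}\,v^{-\Sigma}\prod_{p,q=1}^K\gamma(a_p+b_q)\;\Phi\,,\qquad
\Sigma=|a|+|b|-Nh\,.
\label{dual}
\end{equation}
We apply (\ref{sysP}) to $\tilde\Phi$, replace $\zeta$ by $h+1-\zeta$, divide by the
prefactor in (\ref{dual}) and multiply by $v$. With $\alpha(\zeta)=\prod_p(\zeta-a_p)$ and
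$\beta(\zeta)=\prod_q(\zeta+b_q)$, this gives a polynomial $Q$ such that
\begin{equation}
\begin{gathered}
Q(\zeta)=\zeta^{2M}v\,\Phi+\zeta^{2M-1}
\Big[v\big(\vartheta+2|b|-M(h+1)-\Sigma\big)+(1-u)\Sigma\Big]\Phi+O(\zeta^{2M-2})\,,\\
Q(a_p+1)=(-1)^N\beta(a_p)\,\beta(a_p-\lambda)\,T_{a_p}\Phi\,,\\
Q(h-b_q)=(-1)^Nu\,\alpha(-b_q)\,\alpha(\lambda-b_q)\,T_{b_q}\Phi\,.
\end{gathered}
\label{sysQ}
\end{equation}

\section{Fixing the boundary conditions}

We use the Euclidean limit $r\to0$ at fixed $\arg z$, for generic $a$ and $b$. The standard
expansion by subgraphs \cite{Smirnov} has one contribution for each set $S$ of vertices that
approach the origin together with $x$:
\begin{equation}
F_{N,M}=\sum_S\sum_{k\geq0}\sum_{\ell=0}^{NM}c_{S,k,\ell}\;r^{\omega_S+k}\log^\ell r\,.
\label{expansion}
\end{equation}
Here $\omega_S$ is $D$ times the number of vertices in $S$, minus twice the total power of
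the lines inside $S\cup\{x_1,x_2\}$. The coefficients are given by massless propagator
integrals and are meromorphic in $a$ and $b$. The leading term of a region is the integral
for the subgraph on $S\cup\{x_1,x_2\}$ times the integral for the graph with this subgraph
contracted. Logarithms arise only where different regions contribute the same power.

The expansion converges for small $r$. To see this, order the moduli of $x$, $x_3$ and the
vertices, and cut the sequence wherever the ratio $\tau$ of two neighbours is below $1/2$.
For $r<2^{-NM-1}$ at least one cut separates $x$ from $x_3$. The clusters between the cuts
vary over compact sets up to scale, and the propagators that cross a cut have uniformly
convergent power series in the ratios $\tau$. A cut between $x$ and $x_3$ with the set $S$
below it carries the factor $\tau^{\omega_S}\dd\tau/\tau$, and the product of these ratios
is $r$ times a bounded factor. Integrating term by term gives (\ref{expansion}).

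Most exponents do not actually occur. The exponent of $r$ in $\Phi$ is a linear form in
$a,b$ plus an integer, and by the symmetry of $\Phi$ the set of linear forms that occur is
invariant under permutations. The parameter $a_1$ enters only the lines from $w_{11}$ to
$x_1$ and $x_2$, and it cancels in every $\omega_S$. So no form depends on any $a_p$. The
parameter $b_1$ enters only the line from $w_{N1}$ to $x_1$ and the prefactor in
(\ref{Phi}), so its coefficient is $0$ or $-2$. The same then holds for every $b_q$.
Finally, $\omega_S$ is invariant under $a_p\to a_p+c$, $b_q\to b_q-c$, so exactly $N$
coefficients equal $-2$. The forms are therefore $-2b_I$, where $b_I=\sum_{k\in I}b_k$ and
$I$ runs over the $N$-element subsets of $\{1,\ldots,K\}$.

To find the integer part, note that $\omega_S+d_1+d_2$ is the total power of the lines
leaving $S\cup\{x_1,x_2\}$. Every row and every column contains an odd number of them. At a
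uniform point we thus have $\omega_S=2k_1(h-\sigma)+2k_2\sigma$ with integers
$k_1,k_2\geq0$. Independence of $a$ requires $k_1=k_2$, and the integer part is
$Dk_1+k\geq0$. It vanishes only if $k=0$ and $S$ is a Young diagram in the upper left
corner. Adding the vertex $(i,j)$ to such a diagram raises $\omega_S$ by
$2(b_q-b_{q+1})$ with $q=N+j-i$, so different diagrams give different sets $I$.
Consequently
\begin{equation}
\Phi=\sum_I\Phi_I\,,\qquad \Phi_I=u^{-b_I}\big[C_I+O(r\log^{NM}r)\big]\,,
\label{components}
\end{equation}
where the bracket is a series in $r$ and $\log r$, and $C_I$ comes from a single region.
Each $\Phi_I$ satisfies (\ref{sysP}) and (\ref{sysQ}) separately. We claim that
\begin{equation}
C_I=\prod_{k\in I}\Big[\prod_{p=1}^K\gamma(h-a_p-b_k)\prod_{q\notin I}\gamma(b_k-b_q)\Big]\,.
\label{CI}
\end{equation}

By symmetry it is enough to prove this for one $I$. For $N=M=1$ and empty $S$, the chain
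rule gives $F_{1,1}|_{x=0}=\gamma(b_1-b_2)\gamma(a_2+b_2)\gamma(h-a_2-b_1)$, in agreement
with (\ref{CI}). Next let $S$ consist of the first $M'$ columns, so that
$I=\{M'+1,\ldots,M'+N\}$. The leading term of this region is the product of the leading
terms, with the same $I$, of the $N\times M'$ and $N\times(M-M')$ fishnets into which the
graph splits. The product of their normalizations is
$\cN\prod_{p,q\in I}\gamma(h-a_p-b_q)$, and the product of their expressions (\ref{CI})
contains the same extra factor. So (\ref{CI}) for $N\times1$ implies it for $N\times M$.
Finally, (\ref{CI}) is compatible with (\ref{dual}), which replaces $I$ by its complement.
We can therefore pass from $1\times1$ to $1\times N$, then to $N\times1$, and then to
$N\times M$.

\section{Solving the differential-difference equations}

Fix $I$. In (\ref{sysP}) we keep all $a_p$ but only the $b_q$ with $q\in I$. In
(\ref{sysQ}) we keep all $a_p$ but only the $b_q$ with $q\notin I$. We first show that these
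equations and the constant $C_I$ determine $\Phi_I$, and then exhibit the solution.

Suppose that two solutions of the form (\ref{components}) differ. Let
$C_I\,g\,u^{-b_I}r^\nu\log^\ell r$ be the leading term of the difference, so that
$\nu\geq1$. Fix $\arg z$ and a generic $b$ for which $g$ is a nonzero meromorphic function
of $a$. At this order $P(1-b_k)$ with $k\in I$ and $Q(h-b_q)$ with $q\notin I$ vanish,
because they contain an extra factor $u$. Dividing out these zeros and $C_I$, we get
polynomials with
\begin{equation}
\begin{aligned}
\hat P&=g\,\big[\chi(\zeta)-\nu\zeta^{N-1}\big]+O(\zeta^{N-2})\,,&
\hat P(a_j)&=\chi(a_j)\,T_{a_j}^{-1}g\,,\\
\hat Q&=g\,\big[\psi(\zeta)+\nu\zeta^{M-1}\big]+O(\zeta^{M-2})\,,&
\hat Q(a_j+1)&=\psi(a_j+1)\,T_{a_j}g\,,
\end{aligned}
\label{leading}
\end{equation}
where $\chi=\prod_{k\in I}(\zeta+b_k-h)$ and $\psi=\prod_{q\notin I}(\zeta+b_q-1)$.
For an $N$-element set $J$ introduce the interpolating operator
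\begin{equation}
\sA_J(\zeta)=\prod_{j\in J}(\zeta-a_j)+\sum_{j\in J}\prod_{i\in J\setminus\{j\}}
\frac{\zeta-a_i}{a_j-a_i}\;\chi(a_j)\,T_{a_j}^{-1}\,.
\end{equation}
Let $\sB_J(\zeta)$ be the analogous monic operator of degree $M$, with the values
$\psi(a_j+1)T_{a_j}$ at $\zeta=a_j+1$ for $j\notin J$. Then (\ref{leading}) says that, for
every $J$, $g$ is an eigenfunction of the subleading coefficients of $\sA_J$ and $\sB_J$,
with prescribed constant eigenvalues. Conversely, these conditions make $\sA_Jg$ and
$\sB_Jg$ independent of $J$, as one sees by changing one element of $J$ at a time.

For fixed $J$ all coefficients of $\sA_J$ and $\sB_J$ commute, which is an instance of an
observation in \cite{ER}. Indeed, $\sA_J$ and $\sB_J$ involve disjoint variables. The
commutator $[\sA_J(\zeta),\sA_J(\zeta')]$ has degree less than $N$ in each argument. With
the shifts ordered to the right, it vanishes at $(\zeta,\zeta')=(a_i,a_j)$ for all
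$i,j\in J$: by antisymmetry if $i=j$, and because both orderings give
$\chi(a_i)\chi(a_j)T_{a_i}^{-1}T_{a_j}^{-1}$ if $i\neq j$. Hence it is zero, and likewise
for $\sB_J$.

It follows that the space of solutions of (\ref{leading}) is preserved by commuting
operators $\sA(\zeta)$ and $\sB(\zeta)$ that do not depend on $J$. At $\zeta=a_j$ the two
shifts in $\sA(\zeta)\sB(\zeta)g$ cancel and leave $\chi(a_j)\psi(a_j)g$. These $K$ values
and the leading coefficient show that
\begin{equation}
\sA(\zeta)\,\sB(\zeta)=\chi(\zeta)\,\psi(\zeta)
\end{equation}
on this space. The coefficients of $\sA$ and $\sB$ generate a nonzero, finitely generated
commutative algebra, which has a character by the Nullstellensatz. The character maps $\sA$
to a monic divisor of $\chi\psi$ whose $N$ roots add up to $\nu+\sum_{k\in I}(h-b_k)$. For
generic $b$ this divisor can only be $\chi$, so $\nu=0$. This contradiction proves
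uniqueness.

We now write down the solution. To each $k\in I$ attach three integers
$0\leq n_k\leq j_k\leq m_k$ and put
\begin{equation}
\xi_k^-=1-b_k+n_k\,,\qquad \eta_k=1-b_k+j_k\,,\qquad \xi_k^+=h-b_k+m_k\,.
\end{equation}
We list the pairs $(\xi_k^-,\xi_k^+)$ as $\xi_1,\ldots,\xi_{2N}$ and write
$\eta_{kl}=\eta_k-\eta_l$ and $\Delta(\xi)=\prod_{\mu<\mu'}(\xi_\mu-\xi_{\mu'})$. Define
\begin{equation}
\Omega=\Delta(\xi)\prod_{\mu=1}^{2N}\bigg[e(\xi_\mu)\prod_{k\in I}
\frac{\Gamma(\xi_\mu-\eta_k)}{\Gamma(\xi_\mu-\eta_k+\ep)}\bigg]
\prod_{k<l}\frac{\eta_{kl}\,\Gamma(\eta_{kl}+\ep)}{\Gamma(\eta_{kl}+\lambda)}\,,\qquad
e(\xi)=\prod_{p=1}^K\frac{\Gamma(\xi-a_p)}{\Gamma(\xi+b_p)}\,,
\label{Omega}
\end{equation}
and let $\Omega_0$ be the same expression at $n=j=m=0$. The ratio $\Omega/\Omega_0$ is read
factor by factor in terms of Pochhammer symbols, with $(c)_{-i}=(-1)^i/(1-c)_i$. In
particular, the factors that contain $\xi_k^\pm-\eta_k$ give
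\begin{equation}
\frac{(\lambda)_{m_k-j_k}\,(\lambda)_{j_k-n_k}}{(m_k-j_k)!\,(j_k-n_k)!}\,.
\label{own}
\end{equation}
Our main result is that, for $0<|z|<1$,
\begin{equation}
\boxed{\;\Phi=\sum_{I}C_I\,(z\zb)^{-b_I}\sum_{0\leq n_k\leq j_k\leq m_k}
\frac{\Omega}{\Omega_0}\;z^{|j|}\,\zb^{\,|m|+|n|-|j|}\;}
\label{result}
\end{equation}
with $C_I$ given by (\ref{CI}). The boundary conditions are manifest, so we have to verify
the equations.

Let $W$ be a term of (\ref{result}) with fixed $I$, let $\langle f\rangle=\sum Wf$, and put
$A(\zeta)=\prod_\mu(\zeta-\xi_\mu)$ and $B(\zeta)=\prod_k(\zeta-\eta_k)$. From (\ref{CI})
and (\ref{Omega}) we get, for $q\notin I$,
\begin{equation}
\begin{gathered}
\big[\vartheta+N(h+1)\big]W=|\xi|\,W\,,\qquad T_{a_p}^{-1}W=(-1)^NA(a_p)\,W\,,\\
T_{a_p}W=\frac{(-1)^NW}{A(a_p+1)}\,,\qquad T_{b_q}W=\frac{(-1)^NW}{A(-b_q)}\,.
\end{gathered}
\label{shifts}
\end{equation}
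For $k\in I$, lowering $b_k$ by one has the same effect on $\xi$ and $\eta$ as raising
$n_k,j_k,m_k$ by one. Multiplication by $A(1-b_k)$ removes the terms with $n_k=0$ and turns
$\Gamma(\xi_\mu+b_k)$ into $\Gamma(\xi_\mu+b_k-1)$. So $T_{b_k}^{-1}\langle1\rangle$ and
$\langle A(1-b_k)\rangle$ are proportional term by term. In the lowest term,
$n_k=j_k=m_k=1$, the factors involving the other elements of $I$ cancel and leave
\[
A(1-b_k)\,\frac{\Omega}{\Omega_0}
=\frac{\alpha(h-b_k)\,\alpha(1-b_k)}{\prod_{q\notin I}(h+b_q-b_k)(1+b_q-b_k)}
=(-1)^N\frac{T_{b_k}^{-1}C_I}{C_I}\,.
\]
Thus the first system holds with $P(\zeta)=\langle A(\zeta)\rangle$.

For the second system let $\Pi(\zeta)=\alpha(\zeta-1)\beta(\zeta-h)$, and let
$R=R_0\zeta^{2N}+R_1\zeta^{2N-1}+\cdots$ be any polynomial divisible by $\chi$. The poles of
$R/\Pi$ lie at the points where we prescribe $Q$. By Lagrange interpolation, $Q$ exists if
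and only if the following holds for every such $R$: the sum of the residues of $RQ/\Pi$,
computed from the prescribed values, equals the coefficient of $1/\zeta$ at infinity,
computed from the two prescribed leading coefficients. By (\ref{shifts}) the latter is
\begin{equation}
\big\langle\,vY+(1-u)\Sigma R_0\,\big\rangle\,,\qquad Y=R_1+R_0\big(|\xi|+Nh\big)\,.
\label{target}
\end{equation}
To compute the former, consider $G=G_1+G_2-G_3-G_4$ with
\begin{equation}
\begin{aligned}
G_1&=\frac{R(\zeta)\,\beta(\zeta-1)}{A(\zeta)\,\alpha(\zeta-1)}\,,&
G_2&=u\,\frac{R(\zeta+h)\,\alpha(\zeta)}{A(\zeta)\,\beta(\zeta)}\,,\\
G_3&=\zb\,\frac{R(\zeta+1)\,B(\zeta)}{A(\zeta)\,B(\zeta+\ep)}\,,&
G_4&=z\,\frac{R(\zeta+\lambda)\,B(\zeta-\lambda)}{A(\zeta)\,B(\zeta-1)}\,.
\end{aligned}
\end{equation}
By (\ref{sysQ}) and (\ref{shifts}), the required sum of residues is the average
$\langle\cdots\rangle$ of the residues of $G$ at the fixed poles $a_p+1$ and $-b_q$,
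$q\notin I$. The coefficients of $1/\zeta$ in $G_1,\ldots,G_4$ are $Y+\Sigma R_0$,
$u(Y-\Sigma R_0)$, $\zb Y$ and $zY$, and they combine to (\ref{target}). It remains to show
that the sum ${\cal R}$ of the residues at the other poles, namely $\xi_\mu$, $\eta_k-\ep$
and $\eta_k+1$, has zero average.

The ratios of neighbouring terms of the series are
\begin{align}
\frac{T_{\xi_\mu}W}{W}&=\zb\,\frac{\alpha(\xi_\mu)\,B(\xi_\mu)}{\beta(\xi_\mu)\,B(\xi_\mu+\ep)}
\prod_{\mu'\neq\mu}\frac{\xi_\mu-\xi_{\mu'}+1}{\xi_\mu-\xi_{\mu'}}\,,\\
\frac{T_{\eta_k}W}{W}&=\frac z{\zb}\,\frac{A(\eta_k+\lambda)}{A(\eta_k+1)}
\prod_{l\neq k}\frac{(\eta_{kl}+1)(\eta_{kl}+\ep)}{\eta_{kl}\,(\eta_{kl}+\lambda)}\,.
\end{align}
Put $E_\mu=W\Res_{\xi_\mu}G_1$, $E'_\mu=W\Res_{\xi_\mu}G_2$ and
$E''_k=W\Res_{\eta_k+1}G_4$. The ratios give
\[
W\Res_{\xi_\mu}G_3=T_{\xi_\mu}E_\mu\,,\qquad
W\Res_{\xi_\mu}G_4=T_{\xi_\mu}^{-1}E'_\mu\,,\qquad
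W\Res_{\eta_k-\ep}G_3=-T_{\eta_k}^{-1}E''_k\,,
\]
so that $W{\cal R}$ is a total difference:
\begin{equation}
W{\cal R}=\sum_\mu\Big[(1-T_{\xi_\mu})E_\mu+(1-T_{\xi_\mu}^{-1})E'_\mu\Big]
-\sum_k(1-T_{\eta_k}^{-1})E''_k\,.
\label{telescope}
\end{equation}

There are no boundary terms. After $C_Iu^{-b_I}$ is removed, each order of the identity
$\langle{\cal R}\rangle=0$ is rational in $\lambda$, so we may take $\lambda$ generic.
Writing (\ref{own}) with gamma functions makes (\ref{telescope}) an identity for complex
$n,j,m$. At all integer points $W$ and ${\cal R}$ are finite, and $W$ vanishes outside the
range of summation. The functions $E_\mu,E'_\mu,E''_k$ are finite too. Their only possible
pole is $1/(1+j_k-n_k)$ in $E''_k$, and it is absorbed by $1/\Gamma(1+j_k-n_k)$. At each
order in $z,\zb$ they are nonzero at finitely many points, so the sum of (\ref{telescope})
over $\mathbb{Z}^{3N}$ vanishes.

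This proves (\ref{result}) for small $|z|$ and generic parameters. The gamma functions in
(\ref{Omega}) come in ratios that grow at most polynomially. The series therefore converges
for $|z|<1$, locally uniformly as long as no difference $b_k-b_q$, $k\neq q$, lies in
$\frac12\mathbb{Z}$. A convergent integral of our type with real powers is real analytic
for $z\neq0,1$ \cite{GPS}, so (\ref{result}) holds in the whole punctured disc. The region
$|z|>1$ is reached by reflecting the graph from left to right. Since $\Phi$ is holomorphic
at a uniform point, the uniform fishnet is obtained by setting $a_p=\sigma$, $b_q=q\delta$
and taking the coefficient of $\delta^0$. By Cauchy's formula this can be done term by term.

Two limits provide simple checks. For $N=1$, the sum of (\ref{own}) over $j$ produces the
Gegenbauer polynomial $C^{\lambda}_{m-n}(\cos\arg z)$, as it should for a ladder. For $M=0$
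there is no integration and the inner sum must equal $v^\Sigma$. With $N=2$ its
coefficients of $z$, $\zb$ and $z\zb$ are indeed $-\Sigma$, $-\Sigma$ and $\Sigma^2$.

\section{Summing the series in even dimensions}

Let $D$ be even and put $\rho(s)=(s+1)_{\lambda-1}$. Up to a constant that cancels in
$\Omega/\Omega_0$,
\begin{equation}
\Omega=\Delta(\xi)\prod_\mu e(\xi_\mu)\;
\frac{\prod_{\mu,k}\rho(\eta_k-\xi_\mu)}{\prod_{k,l}\rho(\eta_{kl})}\,,\qquad
\Omega_0=\frac{\prod_{k}(-1)^\lambda\lambda!\;e(1-b_k)\,e(h-b_k)}
{\prod_{k\neq l}\gamma(b_k-b_l)}\,,
\end{equation}
where $k,l\in I$. The normalization then factorizes:
\begin{equation}
\frac{C_I}{\Omega_0}=\prod_{k\in I}\frac{(-1)^\lambda\kappa_k}{e(1-b_k)^2}\,,\qquad
\kappa_k=\prod_{p=1}^K\frac{\Gamma(1-a_p-b_k)}{\Gamma(a_p+b_k)}
\prod_{q\neq k}\frac{\Gamma(b_k-b_q)}{\Gamma(1-b_k+b_q)}\,.
\label{kappa}
\end{equation}
The summand vanishes at $\eta_k=\xi_k^+-\lambda+1,\ldots,\xi_k^+-1$. As a formal series in
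$t=z/\zb$, the sum over $\eta_k$ is therefore the sum from $\xi_k^-$ to infinity minus the
sum from $\xi_k^+$ to infinity. Call the starting point $\theta_k$ and the other member of
the pair $\tb_k$. The minus signs are absorbed by writing the Vandermonde product as
$\Delta(\theta_1,\tb_1,\ldots,\theta_N,\tb_N)$.

The infinite sums can be done with the Wronski relation of Noumi and Sano
\cite[Theorem~1.2]{NS}. In the rational case it concerns the commuting operators
\[
D_i=\sum_{\#J=i}\;\prod_{k\in J,\,l\notin J}\frac{\theta_{kl}+\lambda}{\theta_{kl}}
\prod_{k\in J}T_{\theta_k}\,,\qquad
H_s=\sum_{|j|=s}\frac{\Delta(\theta+j)}{\Delta(\theta)}
\prod_{k,l}\frac{(\theta_{kl}+\lambda)_{j_k}}{(\theta_{kl}+1)_{j_k}}\prod_kT_{\theta_k}^{j_k}\,,
\]
where $J\subset\{1,\ldots,N\}$, $j_k\geq0$ and $\theta_{kl}=\theta_k-\theta_l$. It states
that $\sum_{i+s=n}(-1)^i(i\lambda+s)D_iH_s=0$ for $n\geq1$, which integrates to
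\begin{equation}
\sum_st^sH_s=\Big(\sum_i(-t)^iD_i\Big)^{-\lambda}\,.
\label{wronski}
\end{equation}
We conjugate this identity by
$\prod_{k<l}\Gamma(\theta_{kl}+\lambda)/\Gamma(\theta_{kl}+\ep)$. In $D_i$ this replaces
$\lambda$ by $\ep$. On the left, comparison with (\ref{Omega}) shows that we get precisely
our sum over $\eta=\theta+j$, acting on the remaining factor
$\prod_{k,l}\rho(\theta_k-\tb_l)$. That sum is thus $(1-t)^{-N\lambda}\Psi$, where
\begin{equation}
\Psi=\sD^{-\lambda}\prod_{k,l=1}^N(\theta_k-\tb_l+1)_{\lambda-1}\,,\qquad
\sD=\sum_J\frac{z^{\#J}(-\zb)^{N-\#J}}{(z-\zb)^N}
\prod_{k\in J,\,l\notin J}\frac{\theta_{kl}+\ep}{\theta_{kl}}\prod_{k\in J}T_{\theta_k}\,.
\label{Psi}
\end{equation}
The operator $\sD$ preserves symmetric polynomials in $\theta$, since its poles cancel by
symmetry, and $1-\sD$ lowers their degree. The binomial series
$\sD^{-\lambda}=\sum_i(\lambda)_i(1-\sD)^i/i!$ therefore terminates. So $\Psi$ is a
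polynomial in $\theta$, $\tb$ and $z/(z-\zb)$. It is symmetric in $\theta$ and in $\tb$, it
is invariant under their common translation, and it depends only on $N$ and $D$.

Collecting the factors, we have
\begin{equation}
\Phi_I=\sum_{\theta,\tb}\frac{\Delta\,\Psi}{(z-\zb)^{N\lambda}}
\prod_{k\in I}\kappa_k\,\frac{e(\theta_k)\,e(\tb_k)}{e(1-b_k)^2}\,
z^{\theta_k-1}\zb^{\,\tb_k-1}\,,
\end{equation}
where $\theta_k$ and $\tb_k$ run over $1-b_k+\mathbb{Z}_{\geq0}$ and differ by at least
$\lambda$. The last restriction can be dropped. If they differ by less than $\lambda$, the
two terms related by $\theta_k\leftrightarrow\tb_k$ combine into a finite sum over $\eta_k$
whose terms all vanish. Since $\Delta\Psi$ is a polynomial, this cancellation holds for all
values of the other variables. Without $\Delta\Psi$, the unrestricted sum over one pair is
the $k$-th term of
\begin{equation}
\phi(z,\zb)=\sum_{k=1}^K\kappa_k\,(z\zb)^{-b_k}\varphi_k(z)\,\varphi_k(\zb)\,,\qquad
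\varphi_k(z)=\sum_{n\geq0}z^n\prod_{p=1}^K\frac{(1-a_p-b_k)_n}{(1+b_p-b_k)_n}\,.
\label{ladder}
\end{equation}
This is the two-dimensional ladder function with $K-1$ loops, cf.\ \cite{DKO,LS}.

We now read $\theta_i$ and $\tb_i$ as the operators $z_i\partial_{z_i}$ and
$\zb_i\partial_{\zb_i}$, acting on $N$ copies of $\phi$. Products in which two copies have
the same $k$ drop out, because $\Delta\Psi$ is antisymmetric in the $\theta_i$. We obtain,
for every even $D\geq4$,
\begin{equation}
\boxed{\;\Phi=\frac{\Delta(\theta_1,\tb_1,\ldots,\theta_N,\tb_N)\;\Psi}{N!\,(z-\zb)^{N\lambda}}
\;\prod_{i=1}^N\phi(z_i,\zb_i)\,\bigg|_{z_i=z,\;\zb_i=\zb}\;}
\label{even}
\end{equation}

Consider the uniform fishnet with integer powers, $1\leq\sigma\leq\lambda$. As we have just
seen, the terms of $\phi$ in which the exponents of $z$ and $\zb$ differ by less than
$\sigma$ do not contribute to (\ref{even}). The other terms are
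\[
-\sum_{\ell\geq\sigma}(z^\ell+\zb^\ell)\sum_{n\geq0}\;\oint_{|y-n|=1/2}\frac{\dd y}{2\pi i}\;u^y
\prod_{p=1}^K\frac{\Gamma(y+\ell+1-a_p)\,\Gamma(-y-b_p)}{\Gamma(y+\ell+1+b_p)\,\Gamma(a_p-y)}\,,
\]
as one sees by taking the residues at $y=n-b_k$. In this form we can set $a_p=\sigma$ and
$b_q=0$. Hence (\ref{even}) holds with
\begin{equation}
\phi=-\sum_{\ell\geq\sigma}(z^\ell+\zb^\ell)\sum_{n=0}^{\sigma-1}\Res_{y=n}
\frac{u^y}{\big[(-y)_\sigma\,(y+\ell+1-\sigma)_\sigma\big]^K}\,.
\end{equation}
Partial fractions in $\ell$ turn this into classical polylogarithms. Every such fishnet is
therefore a polynomial of degree at most $N$ in the functions $\Li_n(z)$ and $\Li_n(\zb)$,
with coefficients that are rational in $z,\zb$ and polynomial in $\cL=-\log(z\zb)$. For
$\sigma=1$ the horizontal lines are canonical propagators $1/|x|^{D-2}$, and
\begin{equation}
\phi=\sum_{i=0}^{K-1}\binom{K-1+i}{i}\frac{\cL^{K-1-i}}{(K-1-i)!}
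\big[\Li_{K+i}(z)+\Li_{K+i}(\zb)\big]\,.
\label{polylog}
\end{equation}

As an example, take $N=2$ and $D=6$. Let $\Theta=\theta_1+\theta_2-\tb_1-\tb_2$,
$X=\theta_{12}^2$ and $\bar X=\tb_{12}^2$. The product in (\ref{Psi}) is
$\frac1{16}T_\Theta^2\,[\Theta^4-2\Theta^2(X+\bar X)+(X-\bar X)^2]$. We also have
$(1-t)^2\sD=(1-tT_\Theta)^2-tT_\Theta\mathsf{n}$, where $\mathsf n$ acts on polynomials in
$X$ by $1\mapsto0$, $X\mapsto-2$ and $X^2\mapsto4X-6$. Expanding $\sD^{-2}$ to second order
in $\mathsf n$ gives
\begin{equation}
\Psi=\prod_{k,l=1}^2(\theta_k-\tb_l-c)+\frac{c^2-1}{2}\,\big(\Theta^2-5c\,\Theta+7c^2-1\big)\,,
\qquad c=\frac{z+\zb}{z-\zb}\,.
\label{Psi6}
\end{equation}
The six-dimensional window, with horizontal propagators $1/x^4$ and vertical propagators
$1/x^2$, is then
\begin{equation}
\begin{gathered}
F_{2,2}=\frac{\Delta(\theta_1,\tb_1,\theta_2,\tb_2)\,\Psi}{2\,(z-\zb)^{D-2}}\;
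\phi(z_1,\zb_1)\,\phi(z_2,\zb_2)\Big|_{z_i=z,\;\zb_i=\zb}\,,\\
\phi=\tfrac16\cL^3\Li_4(z)+2\cL^2\Li_5(z)+10\cL\Li_6(z)+20\Li_7(z)+(z\leftrightarrow\zb)\,.
\end{gathered}
\label{window}
\end{equation}

The same formula with $D=4$ and $\Psi=1$ gives the integral of \cite{ES}. Its limit
$z,\zb\to0$ is
\[
\frac12\Res_{y_1=0}\Res_{y_2=0}
\frac{y_{12}^2\,(y_{12}^2-1)\,u^{y_1+y_2}}{[y_1y_2(1+y_1)(1+y_2)]^4}
=\frac{\cL^4}{12}+\frac{4\cL^3}{3}+9\cL^2+28\cL+28\,,
\]
with $y_{12}=y_1-y_2$. This agrees with the Basso--Dixon form
$F_{1,1}F_{1,3}-\frac13F_{1,2}^2$, in which the three ladders tend to $\cL+2$,
$\frac12\cL^2+3\cL+6$ and $\frac16\cL^3+2\cL^2+10\cL+20$. For $D=6$ the leading logarithm of
(\ref{window}) is $\cL^4/192$. This can also be seen in the graph: there are two admissible
strong orderings of the four vertices, and each contributes $(\cL/2)^4/4!$.

\section{Conclusions}

We have evaluated the rectangular conformal fishnets of all sizes in every integer
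dimension $D\geq3$, with the inhomogeneous powers (\ref{family}). In even dimensions, the
answer (\ref{even}) separates into a differential operator that depends only on $D$ and the
number of rows, and a ladder function that does not depend on $D$. In four dimensions the
operator is just the Vandermonde product, which is the measure of the representation used
in \cite{BD,DO,BDKKZ}. In higher dimensions it is corrected by the polynomial $\Psi$.

Our equations rely on conformal invariance at each vertex, so they do not cover the
non-conformal master integrals that were also computed in \cite{ES}. In odd dimensions we
have a convergent series but no reduction to a smaller class of functions. It would be
interesting to find one for $D=3$, and to extend the equations to triangular and hexagonal
lattices.

\begin{thebibliography}{99}

\bibitem{GK}
\"O.~G\"urdo\u{g}an and V.~Kazakov,
Phys.\ Rev.\ Lett.\ {\bf 117} (2016) 201602 [arXiv:1512.06704].

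\bibitem{ES}
B.~Eden and V.~A.~Smirnov,
JHEP {\bf 10} (2016) 115 [arXiv:1607.06427].

\bibitem{HJ}
S.~He and X.~Jiang, arXiv:2612.18437.

\bibitem{BD}
B.~Basso and L.~J.~Dixon,
Phys.\ Rev.\ Lett.\ {\bf 119} (2017) 071601 [arXiv:1705.03545].

\bibitem{UD}
N.~I.~Usyukina and A.~I.~Davydychev,
Phys.\ Lett.\ B {\bf 305} (1993) 136.

\bibitem{DO}
S.~Derkachov and E.~Olivucci,
Phys.\ Rev.\ Lett.\ {\bf 125} (2020) 031603 [arXiv:1912.07588];
JHEP {\bf 02} (2021) 146 [arXiv:2007.15049].

\bibitem{BDKKZ}
B.~Basso, L.~J.~Dixon, D.~A.~Kosower, A.~Krajenbrink and D.-l.~Zhong,
JHEP {\bf 07} (2021) 168 [arXiv:2105.10514].

\bibitem{DKO}
S.~Derkachov, V.~Kazakov and E.~Olivucci,
JHEP {\bf 04} (2019) 032 [arXiv:1811.10623].

\bibitem{KO}
V.~Kazakov and E.~Olivucci,
Phys.\ Rev.\ Lett.\ {\bf 121} (2018) 131601 [arXiv:1801.09844].

\bibitem{Isaev}
A.~P.~Isaev,
Nucl.\ Phys.\ B {\bf 662} (2003) 461 [hep-th/0303056].

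\bibitem{LS}
F.~Loebbert and S.~F.~Stawinski,
JHEP {\bf 11} (2024) 092 [arXiv:2408.15331].

\bibitem{DIS}
S.~E.~Derkachov, A.~P.~Isaev and L.~A.~Shumilov,
JHEP {\bf 04} (2026) 123 [arXiv:2510.04235].

\bibitem{BS}
M.~Borinsky and O.~Schnetz, arXiv:2105.05015.

\bibitem{DFO}
S.~Derkachov, G.~Ferrando and E.~Olivucci,
JHEP {\bf 12} (2021) 174 [arXiv:2108.12620].

\bibitem{Zam}
A.~B.~Zamolodchikov,
Phys.\ Lett.\ B {\bf 97} (1980) 63.

\bibitem{loom}
V.~Kazakov and E.~Olivucci,
JHEP {\bf 06} (2023) 041 [arXiv:2212.09732].

\bibitem{CDI}
D.~Chicherin, S.~Derkachov and A.~P.~Isaev,
JHEP {\bf 04} (2013) 020 [arXiv:1206.4150].

\bibitem{CKLMZ}
D.~Chicherin, V.~Kazakov, F.~Loebbert, D.~M\"uller and D.-l.~Zhong,
JHEP {\bf 05} (2018) 003 [arXiv:1704.01967].

\bibitem{CLM}
L.~Corcoran, F.~Loebbert and J.~Miczajka,
JHEP {\bf 04} (2022) 131 [arXiv:2112.06928].

\bibitem{Sym}
K.~Symanzik,
Lett.\ Nuovo Cim.\ {\bf 3} (1972) 734.

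\bibitem{Smirnov}
V.~A.~Smirnov,
Commun.\ Math.\ Phys.\ {\bf 134} (1990) 109;
Springer Tracts Mod.\ Phys.\ {\bf 177} (2002) 1.

\bibitem{ER}
B.~Enriquez and V.~Rubtsov,
Duke Math.\ J.\ {\bf 119} (2003) 197.

\bibitem{GPS}
M.~Golz, E.~Panzer and O.~Schnetz,
Lett.\ Math.\ Phys.\ {\bf 107} (2017) 1177 [arXiv:1509.07296].

\bibitem{NS}
M.~Noumi and A.~Sano, arXiv:2012.03135.

\end{thebibliography}

\end{document}
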